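\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prec}{\mathrm{Prec}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\intercal}
\newcommand{\nirr}{n_{\mathrm{irr}}}
\newcommand{\nnc}{n_{\mathrm{nc}}}

\title{Estimating an Exposure Effect from a Single Map\\ when the Spatial Confounder is Unobserved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bivariate conditional autoregressive model for an exposure and an unmeasured confounder, Schnell and Papadogeorgou showed that the exposure effect is identifiable on a growing ring, and Tang, Li and Li extended this to a wide class of finite graphs. Identifiability concerns the distribution of the data, but a study observes only one draw from that distribution. In this paper, we determine how well the effect can be estimated from the one draw. On an arbitrary weighted graph, with outcome noise on the scale of the confounder, we find the minimax mean squared error up to constants and show that maximum likelihood attains it. The rate is explicit in the graph and in the spatial dependence of the confounder, and it gives a necessary and sufficient condition for uniformly consistent estimation. Every parameter is estimable at the root-$n$ rate on connected graphs of bounded degree. In contrast, on some connected graphs with many pairs of locations at every fixed lag, the effect is identifiable but not estimable. The same rate holds for Poisson outcomes. We also obtain the optimal rate when the exposure and noise covariances are unspecified, and we characterize the graphs on which a non-linear exposure-response curve is identifiable under a general Markov model for the confounder.
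\end{abstract}

\section{Introduction}

Many questions in environmental and social epidemiology are studied with one exposure value and one outcome value per county or census tract. Highly exposed areas tend to differ from the others in ways that are not recorded, and neighboring areas tend to share these differences. It is natural to hope that this spatial structure can separate the effect from the confounding. Since there is no second copy of the study region, the separation has to be achieved from a single map.

In spatial statistics, it is well understood that adding a spatial random effect to a regression changes the estimate without necessarily removing its bias \citep{hodges,paciorek}. \citet{guan} studied the problem one spatial frequency at a time, and obtained identification by restricting how confounding varies with frequency. For data whose resolution increases, conditions for consistent estimation were given by \citet{gilbert}, \citet{datta} and \citet{huang}, the last of whom also derived minimax rates. These consistency results rely on reaching ever finer scales at which confounding fades.

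For areal data at a given resolution, \citet{sp} proposed a joint conditional autoregressive (CAR) model for the exposure and the confounder. Their main theorem states that, on a ring of $n\to\infty$ locations, all parameters are identifiable if the confounder's spatial dependence parameter $\varphi_U$ is non-zero. They suggested that other graphs mainly need to contain sufficiently many pairs of locations at different lags, and they asked for general conditions on the graph and on the exposure-confounder dependence. The work closest to ours is that of \citet{tang}. They proved identifiability on any finite weighted graph with a connected component that has unequal degrees or at least three distinct adjacency eigenvalues, and showed that $\varphi_U\neq0$ is necessary. These theorems recover parameters from the exact distribution of the data, and give no guarantee for an estimator. Classical likelihood asymptotics \citep{mardia} do not fill the gap, because they assume the growth of information that is in question here.

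Related issues arise in the econometrics of peer effects. \citet{bramoulle} tied identification to the linear independence of the identity, the network matrix and its square, and \citet{lee} obtained it from variation in group sizes. \citet{hayes} proved a minimax lower bound in terms of the Frobenius norm of the network matrix, showing that identified peer effects may be inestimable; see also \citet{wang}. Counterparts of all three ideas appear below.

In this paper, we replace identifiability in the model of \citet{sp} by matching upper and lower bounds on estimation error. When the outcome noise is on the scale of the confounder, the best possible mean squared error for the effect over $|\varphi_U|\ge\varphi$ is of order
\[
\min\Big\{1,\ \frac{1}{\varphi^2N_1}+\frac{1}{J+\varphi^4N_2}\Big\}
\]
on every graph, where $N_1$, $N_2$ and $J$ are simple summaries of the graph and the noise. The constants do not depend on the graph, on $n$ or on $\varphi$.

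In \S\ref{sec:model} we describe the model and define these summaries. In \S\ref{sec:linear} we give the exact condition for identifiability, prove the rate, and evaluate it on several families of graphs. In \S\ref{sec:relax} we remove parametric assumptions, and in \S\ref{sec:count} we treat count outcomes. We close in \S\ref{sec:discussion} with the questions that remain open. Supporting lemmas are proved in the appendices.

\section{Causal estimand and modeling assumptions}\label{sec:model}

\subsection{The joint model for exposure and confounder}

Let $W$ be a symmetric $n\times n$ matrix of non-negative weights with zero diagonal and row sums $d_i>0$, and let $D=\diag(d_i)$. Locations $i,j$ are neighbors if $W_{ij}>0$, and the \emph{lag} between two locations is their graph distance. The outcome $Y$, exposure $Z$, unmeasured confounder $U$ and fixed $n\times p$ covariate matrix $X$ satisfy
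\begin{equation}\label{eq:model}
Y=X\beta_X+\beta Z+U+\varepsilon,\qquad
\begin{pmatrix}U\\ Z\end{pmatrix}\sim\mathcal N\left[\begin{pmatrix}0\\ X\alpha_Z\end{pmatrix},\begin{pmatrix}G&Q\\ Q&H\end{pmatrix}^{-1}\right],
\end{equation}
with the CAR specification \citep{besag}
\[
G=\tau_U(D-\varphi_UW),\qquad H=\tau_Z(D-\varphi_ZW),\qquad Q=-\rho\sqrt{\tau_U\tau_Z}\,D .
\]
The noise $\varepsilon\sim\mathcal N[0,\sigma^2\diag(r_i)]$ is independent of $(U,Z)$, and the $r_i>0$ are known. The usual choice is $r_i=1$. Under the causal assumptions of \citet{sp}, $\beta$ is the slope of the population average exposure-response curve.

We parameterize the means by $\E[Z]=X\alpha_Z$ and $\E[Y]=X\alpha_Y$, and the remainder of the model by
\[
\theta=(\beta,\gamma,s,t,a,b,\sigma^2),\qquad \gamma=\rho\sqrt{\tau_U\tau_Z},\quad s=\tau_U^{-1},\quad t=\varphi_U,\quad a=\tau_Z,\quad b=\tau_Z\varphi_Z .
\]
A parameter is \emph{admissible} if $\tau_U,\tau_Z,\sigma^2>0$, $|\varphi_U|,|\varphi_Z|<1$, and the precision matrix in \eqref{eq:model} is positive definite.

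\subsection{The distribution of the observed data}

Write $\langle A,A'\rangle=\tr(A^\T A')$, $\|\cdot\|$ for the Frobenius or Euclidean norm, and $\|\cdot\|_\op$ for the operator norm. Put
\[
S=D^{-1/2}WD^{-1/2},\qquad A_t=I-tS,\qquad K=sA_t^{-1},\qquad \Lambda=\diag(d_ir_i).
\]
The matrix $S$ has zero diagonal and eigenvalues in $[-1,1]$, and $Sv=v$ for $v=D^{1/2}\mathbf 1$. Let $u,z,y$ be $U,Z,Y$ multiplied by $D^{1/2}$. Gaussian conditioning gives $\E[y\mid z]=\E[y]+B(z-\E[z])$, $\Prec[z]=F$ and $\Var[y\mid z]=V$, where
\begin{equation}\label{eq:FBV}
B=\beta I+\gamma K,\qquad F=aI-bS-\gamma^2K,\qquad V=K+\sigma^2\Lambda .
\end{equation}
With the means held fixed, $\theta$ and $\theta'$ therefore give the same distribution exactly when
\[
\delta=\delta(\theta,\theta')=\|B-B'\|+\|F-F'\|+\|V-V'\|
\]
is zero. Primes always indicate evaluation at $\theta'$.

\subsection{Three summaries of the design}

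Our results are stated in terms of
\[
N_1=\|S\|^2,\qquad N_2=\min_{c_0,c_1}\|S^2-c_1S-c_0I\|^2,\qquad J=\min_{c_0}\|\Lambda-c_0I\|^2 .
\]
Explicitly, $N_2=\tr S^4-(\tr S^3)^2/N_1-N_1^2/n$. When $r_i=1$, $J$ is $n$ times the variance of the degrees.

We have $N_2=0$ exactly when all components of the graph are complete, have the same size, and each have a constant edge weight. Indeed, $N_2=0$ means that $S$ has only two eigenvalues, $1$ and $-\lambda_0$. The eigenvalue $1$ is simple on each component, so there $S=(1+\lambda_0)ee^\T-\lambda_0I$ for a unit vector $e\propto v$. The zero diagonal forces $e_i^2=\lambda_0/(1+\lambda_0)$, which fixes the size of the component and makes its degrees and weights constant. The converse is immediate.

\section{Identifiability and optimal estimation in linear models}\label{sec:linear}

The proofs in this section rest on two matrix results in Appendix~\ref{app:matrix}. Lemma~\ref{lem:stable} bounds the difference between two parameters by $\delta$, and Lemma~\ref{lem:perturb} constructs pairs of parameters for which that bound is tight.

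\subsection{Identifiability on an arbitrary graph}

We begin by completing the criterion of \citet{tang}. For $r_i=1$, part (c) below is theirs, and so is part (a) whenever one component already satisfies the condition by itself.

\begin{theorem}\label{thm:id}
Let $\theta$ be admissible.
\begin{itemize}
\item[(a)] If $\varphi_U\ne0$ and $J+N_2>0$, then $\theta$ is identifiable.
\item[(b)] If $\varphi_U\neq0$ and $J+N_2=0$, then $\theta$ is not identifiable, and $\beta$ is identifiable if and only if $\rho=0$.
\item[(c)] If $\varphi_U=0$, then $\beta$ is not identifiable.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $t\neq0$ and $\delta(\theta,\theta')=0$. By Lemma~\ref{lem:stable}(i), $\gamma'=\gamma$ and $t'\neq0$. Define
\begin{equation}\label{eq:Gamma}
\Gamma(t,t')=\min_{c_0,c_1}\|A_t\Lambda A_{t'}-c_1S-c_0I\|^2 .
\end{equation}
Since $Sv=v$,
\begin{equation}\label{eq:perron}
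(A_t\Lambda A_{t'}-c_1S-c_0I)v=A_t\Big\{(1-t')\Lambda-\frac{c_0+c_1}{1-t}I\Big\}v .
\end{equation}
If $\Gamma(t,t')=0$, this shows that $\Lambda$ is scalar, because $v$ has no zero entry. Then $tt'S^2$ is a combination of $I$ and $S$, so $J=N_2=0$. In case (a) we thus have $\Gamma(t,t')>0$, and Lemma~\ref{lem:stable}(iii) and (iv) give $\theta'=\theta$.

In case (b), Lemma~\ref{lem:perturb}(ii) gives an admissible $\theta'\ne\theta$ with $\delta=0$, and $\beta'\neq\beta$ if $\rho\ne0$. If $\rho=0$, then any $\theta'$ with $\delta=0$ has $\gamma'=0$, so $\beta'I=B=\beta I$. Case (c) follows from Lemma~\ref{lem:perturb}(i).
\end{proof}

For example, a graph consisting of one edge and one triangle identifies every parameter, although neither component does so alone.

\subsection{The optimal rate from one realization}

Fix $\eta\in(0,1/2]$ and a compact parameter set $\Theta$ on which $\tau_U,\tau_Z>0$, $\sigma^2\ge0$, $|\varphi_U|,|\varphi_Z|<1$, and
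\[
\rho^2<(1-\varphi_U\lambda)(1-\varphi_Z\lambda)\quad\text{for all }|\lambda|\le1 .
\]
The last condition makes the model well defined on every graph. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $\Theta$ and $\eta$, and a fraction with zero denominator is read as $\infty$. We assume that $p\le1/\eta$ and that
\begin{equation}\label{eq:scale}
\eta\le d_ir_i\le1/\eta\quad\text{for all }i.
\end{equation}
Condition \eqref{eq:scale} keeps the noise variance $\sigma^2r_i$ on the scale of the confounder's conditional variance $(\tau_Ud_i)^{-1}$. It holds with $r_i=1$ on binary graphs of bounded degree, and with $r_i=1/d_i$ on all graphs.

Let $\hat\theta$ be a maximum likelihood estimator over $\theta\in\Theta$ and unrestricted $(\alpha_Z,\alpha_Y)$. Its component $\hat\beta$ is the maximum likelihood counterpart of the affine estimator of \citet{sp}. Define
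\[
R(\varphi,\rho)=\min\Big\{1,\ \frac1{\varphi^2N_1}+\frac{\rho^2}{1+J+\varphi^4N_2}\Big\},\qquad \Theta_\varphi=\{\theta\in\Theta:|\varphi_U|\ge\varphi\}.
\]
When discussing the minimax risk over $\Theta_\varphi$, we assume that $\Theta$ contains the ball of radius $\eta$ around some point with $|\varphi_U|=\varphi$ and $|\rho|\ge\eta$. For any $\varphi_{\max}<1$, a single choice of $\Theta$ and $\eta$ does this for all $\varphi\le\varphi_{\max}$.

\begin{theorem}\label{thm:rate}
On every weighted graph, under \eqref{eq:scale}, the following hold.
\begin{itemize}
\item[(a)] For every $\theta\in\Theta$, $\E_\theta(\hat\beta-\beta)^2\lesssim R(\varphi_U,1)$.
\item[(b)] Suppose that the ball of radius $\eta$ around $\theta$ lies in $\Theta$. For every estimator $\tilde\beta$ there is a $\theta'$ in this ball, with $|\varphi_U'|\ge|\varphi_U|$, such that $\E_{\theta'}(\tilde\beta-\beta')^2\gtrsim R(\varphi_U,\rho)$. This part does not need the upper bound in \eqref{eq:scale}.
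\end{itemize}
Consequently
\[
\inf_{\tilde\beta}\ \sup_{\theta\in\Theta_\varphi}\E_\theta(\tilde\beta-\beta)^2\asymp R(\varphi,1).
\]
Along a sequence of graphs, $\beta$ can be estimated consistently, uniformly over $\Theta_\varphi$, if and only if $\varphi^2N_1\to\infty$ and $J+\varphi^4N_2\to\infty$.
\end{theorem}

\begin{proof}
(a) Let $\Sigma_\theta$ be the covariance matrix of $(z,y)$. By \eqref{eq:FBV} and \eqref{eq:scale}, the eigenvalues of $F$, $V$ and $\Sigma_\theta$ are $\asymp1$. Put
\[
P_\theta=A_tF=A_t(aI-bS)-\gamma^2sI,
\]
a quadratic polynomial in $S$ with eigenvalues $\asymp1$. Inverting the precision matrix of $(u,z)$ gives
\[
\Var[z]=A_tP_\theta^{-1},\qquad \Cov[u,z]=\gamma sP_\theta^{-1},\qquad \Var[u]=s(aI-bS)P_\theta^{-1}.
\]
Each block of $\Sigma_\theta$ is therefore $P_\theta^{-1}$ times a linear polynomial in $S$, plus $\sigma^2\Lambda$ in the block for $y$. It follows that each block of
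\begin{equation}\label{eq:factor}
L=(I_2\otimes P_\theta)(\Sigma_{\theta'}-\Sigma_\theta)(I_2\otimes P_{\theta'})
\end{equation}
is a combination of the $13$ matrices $S^j$ ($0\le j\le3$) and $S^j\Lambda S^k$ ($0\le j,k\le2$). Thus $L$ lies in a fixed space of dimension at most $52$, and $\|L\|\asymp\|\Sigma_{\theta'}-\Sigma_\theta\|$. Differences of means lie in a fixed space of dimension at most $2p$. Also, a quadratic form with matrix $A$ in the centered Gaussian data has variance $\lesssim\|A\|^2$.

Lemma~\ref{lem:qmle} of Appendix~\ref{app:lik} now applies, and gives $\E\|\Sigma_{\hat\theta}-\Sigma_\theta\|^2\lesssim1$. The matrices $F,B,V$ are obtained from the blocks of $\Sigma_\theta$ by sums, products and inverses of matrices bounded in operator norm. Hence
\begin{equation}\label{eq:delta}
\E_\theta\,\delta(\theta,\hat\theta)^2\lesssim1 .
\end{equation}
Combining \eqref{eq:delta} with Lemma~\ref{lem:stable}(ii) and the trivial bound $|\hat\beta-\beta|\lesssim1$ proves (a).

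(b) Hold the means fixed. The Kullback--Leibler divergence between $\theta$ and $\theta'$ is the divergence for $z$ plus the expected divergence for $y\mid z$. The matrices $F$, $F^{-1}$ and $V^{-1}$ are bounded in operator norm at both parameters, since $V\succeq K$. The divergence is therefore $\lesssim\delta^2$ whenever $\delta$ is below a small constant. If it is at most $1/2$, Le Cam's two-point bound and Pinsker's inequality \citep[Chapter 2]{tsybakov} show that every estimator has mean squared error at least $(\beta-\beta')^2/8$ at one of the two points.

For a small constant $c$, use Lemma~\ref{lem:perturb}(i) with $h=c\min\{1,(t^2N_1)^{-1/2}\}$. If $t\ne0$, also use Lemma~\ref{lem:perturb}(ii) with $h=c(1+J+t^4N_2)^{-1/2}$. Since $|\gamma|\asymp|\rho|$, the resulting lower bounds have orders $\min\{1,1/(t^2N_1)\}$ and $\rho^2/(1+J+t^4N_2)$. The larger of them is $\gtrsim R(t,\rho)$.

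The last two assertions follow because $R(\varphi,1)$ is non-increasing in $|\varphi|$ and $\beta$ is bounded.
\end{proof}

The two terms of the rate correspond to two tasks. The term involving $N_1$ is the cost of learning $\gamma$, by comparing the off-diagonal parts of $B$ and $V$. It is the counterpart of the lower bound of \citet{hayes}. The other term is the cost of splitting the diagonal of $V$ into confounder variance and noise variance. This can be done either from unequal scales across locations, measured by $J$, or from the second-order term of $A_t^{-1}=I+tS+t^2S^2+\cdots$, measured by $t^4N_2$. Note that $\hat\beta$ attains the rate without knowledge of $\varphi$.

\subsection{Graphs of bounded degree}

For maps, the rate can be read from two counts. Let $\nirr$ be the number of locations whose degree differs from the most common degree, and let $\nnc$ be the number of locations in components that are not complete.

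\begin{corollary}\label{cor:bounded}
Suppose that $W$ is binary, $d_i\le1/\eta$ and $r_i=1$. Then $N_1\asymp n$ and $J+\varphi^4N_2\asymp\nirr+\varphi^4\nnc$ for $|\varphi|\le 1$. Further, for every $\theta\in\Theta$,
\begin{equation}\label{eq:full}
\E_\theta(\hat\beta-\beta)^2\lesssim R(\varphi_U,\rho),\qquad \E_\theta\|\hat\theta-\theta\|^2\lesssim R(\varphi_U,1).
\end{equation}
The bounds \eqref{eq:full} also hold on every weighted graph when $r_i=1/d_i$.
\end{corollary}

\begin{proof}
We have $N_1=\sum_{i,j}W_{ij}/(d_id_j)\asymp n$, and $J\asymp\nirr$ because the degrees are bounded integers. There are $\gtrsim\nnc$ pairs at lag two. Indeed, in a non-complete component either every location belongs to such a pair, or the component has at most $1+1/\eta$ locations and contains at least one such pair. At these pairs $I$ and $S$ vanish, while the entries of $S^2$ and $S\Lambda S$ are $\gtrsim1$. Hence $N_2\gtrsim\nnc$ and $\Gamma(t,t')\gtrsim t^2t'^2\nnc$.

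If $d$ is the most common degree, then $(S-I)(S+I/d)$ vanishes on complete components of degree $d$. So $N_2\lesssim\nnc+\nirr$, which proves the first assertion.

The matrix on the left of \eqref{eq:perron} has a bounded number of non-zero entries in each row, and $v_i\asymp1$. Taking norms in \eqref{eq:perron} thus gives $\Gamma(t,t')\gtrsim J$. Altogether,
\[
\Gamma(t,t')\gtrsim J+t^2t'^2N_2 .
\]
This also holds, directly from \eqref{eq:Gamma}, when $\Lambda=I$.

Let $t\neq0$ and apply Lemma~\ref{lem:stable} with $\theta'=\hat\theta$. If $\omega>\omega_0$ in that lemma, then $\|\hat\theta-\theta\|\lesssim\omega$ by compactness. Otherwise $|t'|\asymp|t|$, and part (iii) and compactness give $|\hat\sigma^2-\sigma^2|\lesssim(1+\delta)(1+J+t^4N_2)^{-1/2}$. Part (iv) and \eqref{eq:delta} now yield \eqref{eq:full}. For $t=0$ the bounds are trivial.
\end{proof}

The first bound in \eqref{eq:full} matches Theorem~\ref{thm:rate}(b) for every value of $\rho$. A connected graph of bounded degree has $\nnc=n$ once $n$ is large, so for fixed $\varphi_U\ne0$ all seven parameters are estimated at the root-$n$ rate. For such graphs, this confirms and strengthens the suggestion of \citet{sp}.

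The ring is in fact among the least favorable of these graphs. It has $\nirr=0$, and its minimax risk is of order $\min\{1,1/(n\varphi^4)\}$. If a fixed fraction of the locations have an atypical number of neighbors, the risk improves to $\min\{1,1/(n\varphi^2)\}$.

\subsection{A non-sufficient condition: many pairs at many lags}

Without a bound on degrees, identifiability no longer implies estimability. A star with $n\ge3$ locations has $N_2>0$, so Theorem~\ref{thm:id}(a) applies. However, its non-zero eigenvalues are $\pm1$, so $N_1=2$ and the minimax risk stays bounded away from zero.

Having many pairs at every fixed lag does not help either. Arrange $d$ complete graphs on $d+1$ locations in a circle. Delete one edge $\{i_k,j_k\}$ from the $k$th graph, and add the edges $\{j_k,i_{k+1}\}$ cyclically. The result is connected and $d$-regular, and it has at least $n$ ordered pairs at each lag $l\le d/2$. With $r_i=1$ it has $J=0$.

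Let $S_0$ be the matrix $S$ before the edges were moved, so that $\|S-S_0\|^2=4/d$. The polynomial $q(\lambda)=(\lambda-1)(\lambda+1/d)$ vanishes at $S_0$. Therefore
\[
0<N_2\le\|q(S)-q(S_0)\|^2\le9\|S-S_0\|^2=36/d .
\]
When $\varphi_U\ne0$, every parameter is identifiable for every $d\ge2$. Yet by Theorem~\ref{thm:rate}(b), no estimator of $\beta$ is uniformly consistent as $d\to\infty$.

\section{Relaxing the parametric assumptions}\label{sec:relax}

In this section there are no measured covariates.

\subsection{Unspecified exposure and noise covariances}

Model \eqref{eq:model} requires the exposure to have a CAR structure, and attributes all residual spatial correlation in the outcome to $U$. We now drop both requirements, together with \eqref{eq:scale}.

Suppose that $d_i\ge1$, as on any binary graph. Keep $G=s^{-1}(D-tW)$ and $Q=-\gamma D$, with $(\beta,\gamma,s,t)$ ranging over its values on $\Theta_\varphi$. Let $H$ be any matrix for which $\eta I\preceq\Prec[z]\preceq\eta^{-1}I$, and let $\Var[\varepsilon]$ be any covariance matrix with $\Var[\varepsilon]\preceq\eta^{-1}I$. Put
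\[
\tilde N_2=\min_{c_0,c_1}\|D^{-1/2}(S^2-c_1S-c_0I)\|^2 .
\]

\begin{theorem}\label{thm:robust}
In this model, the minimax mean squared error for $\beta$ is $\asymp\min\{1,1/(\varphi^4\tilde N_2)\}$. It is attained by minimizing $\|Y-D^{-1/2}Bz\|^2$ over $(\beta,\gamma,s,t)$.
\end{theorem}

\begin{proof}
We have $Y=D^{-1/2}Bz+\nu$, where $\nu$ is centered, independent of $z$, and has covariance $D^{-1/2}KD^{-1/2}+\Var[\varepsilon]$, of bounded operator norm. Let hats denote the least squares estimates, and put $C=D^{-1/2}(\hat B-B)$ and
\[
L=CA_tA_{\hat t}=D^{-1/2}\{(\hat\beta-\beta)A_tA_{\hat t}+\hat\gamma\hat sA_t-\gamma sA_{\hat t}\}.
\]
Then $\|C\|\asymp\|L\|\ge\varphi^2|\hat\beta-\beta|\tilde N_2^{1/2}$. The minimizing property gives $\|Cz\|^2\le2\langle\nu z^\T,C\rangle$, and so
\[
\|C\|^2\lesssim\langle\Var[z],C^\T C\rangle\le2\langle\nu z^\T,C\rangle-\langle zz^\T-\Var[z],C^\T C\rangle .
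\]
The matrices $L$ and $L^\T L$ lie in fixed spaces of dimension at most $3$ and $9$, and $\|L^\T L\|\le\|L\|_\op\|L\|\lesssim\|C\|$. Apply Lemma~\ref{lem:sup} to the random matrices $\nu z^\T$ and $zz^\T-\Var[z]$, with the maps that multiply by $(A_tA_{\hat t})^{-1}$. The right side above is then at most $\Xi\|C\|$, where $\E\Xi^2\lesssim1$. Thus $\E\|C\|^2\lesssim1$, which proves the upper bound.

For the lower bound, take an interior point with $|t|=\varphi$ and $|\rho|\ge\eta$, and set $\Prec[z]=\Var[\varepsilon]=I$. Use the construction \eqref{eq:Kshift} with $q$ the polynomial that attains $\tilde N_2$. Set $\gamma'=\gamma$ and $\beta'=\beta+\gamma k$, so that $|\beta'-\beta|\asymp h$ and $B'-B=\gamma\mathcal E$. Choose $H'$ to leave $\Prec[z]$ unchanged, and take the noise covariance to be $I-D^{-1/2}(K'-K)D^{-1/2}$. This leaves $\Var[\nu]$ unchanged, and is allowed for small $h$ because $\|K'-K\|_\op\lesssim h$.

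Only the regression of $Y$ on $z$ has changed, so the Kullback--Leibler divergence is $\lesssim\|D^{-1/2}\mathcal E\|^2\lesssim h^2\varphi^4\tilde N_2$. Take $h=c\min\{1,(\varphi^4\tilde N_2)^{-1/2}\}$ and conclude as in Theorem~\ref{thm:rate}(b).
\end{proof}

In particular, the upper bound applies to model \eqref{eq:model} with $r_i=1$ on every binary graph, whatever its degrees.

\subsection{A general Markov confounder and a non-linear effect}

\citet{sp} regarded the cross-Markov property, which says that $Q$ is diagonal, as the essential assumption in their argument. We show that the CAR form, the constant conditional correlation and the linearity of the effect can all be removed at once.

Let $Y_i=f(Z_i)+U_i+\varepsilon_i$, where $f$ is an unknown continuous function and the $\varepsilon_i$ are independent centered normal variables with unknown positive variances. Let $(U,Z)$ be centered normal, independent of $\varepsilon$, with precision blocks $G,Q,H$. We assume only that
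\begin{itemize}
\item for $i\ne j$, $G_{ij}$ is non-zero exactly when $i$ and $j$ are neighbors, and these entries share one sign;
\item $Q$ is diagonal, and its non-zero entries share one sign.
\end{itemize}

\begin{theorem}\label{thm:markov}
In this model, $f$ is identifiable if and only if some pair of locations is at lag two or some $Q_{ii}$ is zero.
\end{theorem}

\begin{proof}
Suppose that two specifications give the same distribution. Equality of $\Var[Y\mid Z]$ shows that $\Psi=G^{-1}-G'^{-1}$ is diagonal. Equality of $\E[Y\mid Z]$ gives, for every $i$ and every value of $Z$,
\[
f(Z_i)-f'(Z_i)=\sum_j(G^{-1}Q-G'^{-1}Q')_{ij}Z_j ,
\]
where $f'$ is the second curve. Hence $(G^{-1})_{ij}(Q_{jj}-Q'_{jj})=0$ for $i\neq j$. Every column of $G$ has a non-zero off-diagonal entry, so the same is true of $G^{-1}$, and $Q=Q'$. It follows that $f-f'$ is linear, with slope $k=\Psi_{ii}Q_{ii}$ for every $i$. If some $Q_{ii}=0$, then $k=0$.

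Suppose instead that $k\neq0$, so that the $\Psi_{jj}$ are non-zero and share one sign. We have $G'-G=G\Psi G'$. At a pair $(i,l)$ of lag two, this reads
\[
0=\sum_jG_{ij}\Psi_{jj}G'_{jl},
\]
with the sum over the common neighbors of $i$ and $l$. The sum is non-empty and its terms are non-zero with one sign, which is impossible.

Conversely, suppose that all components are complete and $Q$ is invertible. For small $k\neq0$ put $\Psi=kQ^{-1}$, $G'=(G^{-1}-\Psi)^{-1}$, $Q'=Q$, $H'=H-Q\Psi Q$ and $f'(\zeta)=f(\zeta)-k\zeta$, and add $\Psi_{ii}$ to the $i$th noise variance. The matrix $G'$ is block diagonal and close to $G$, so the assumptions still hold. The distribution of $(Y,Z)$ is unchanged.
\end{proof}

\section{The optimal rate in non-linear settings: Count outcomes}\label{sec:count}

Disease counts are usually modeled as Poisson. Let $(Y^*,Z)$ follow model \eqref{eq:model}. Suppose that we observe $Z$ and counts $Y_i$ that, given $(Y^*,Z)$, are independent and Poisson with means $\exp(o_i+Y_i^*)$.

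In addition to \eqref{eq:scale}, assume that $\eta\le d_i\le1/\eta$, that the offsets $o_i$ and the entries of $X$ are at most $1/\eta$ in absolute value, and that $(\alpha_Z,\alpha_Y)$ lies in a fixed compact set, on which constants may depend. Let $\hat\theta$ now maximize the Gaussian quasi-likelihood built from the exact mean and covariance of $(Z,Y)$, which are given in \eqref{eq:poisson}.

\begin{theorem}\label{thm:count}
Under these assumptions, Theorem~\ref{thm:rate} and Corollary~\ref{cor:bounded} hold for count outcomes. If $\sigma^2$ is known, possibly zero, then the minimax risk over $\Theta_\varphi$ is $\asymp\min\{1,1/(\varphi^2N_1)\}$, both for $\beta$ and for $\theta$. In that case $\Theta$ and its balls are taken within the hyperplane of fixed $\sigma^2$.
\end{theorem}

\begin{proof}
The counts are generated from $(Y^*,Z)$ by a mechanism that does not involve the parameters. Kullback--Leibler divergences can therefore only decrease, and the lower bounds carry over. Appendix~\ref{app:count} establishes \eqref{eq:delta} for the quasi-likelihood estimator, and the upper bounds were deduced from \eqref{eq:delta} and Lemma~\ref{lem:stable} alone. When $\sigma^2$ is known, the upper bound follows from Lemma~\ref{lem:stable}(iv). The lower bound follows from Lemma~\ref{lem:perturb}(i), which does not change $\sigma^2$.
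\end{proof}

The case $\sigma^2=0$ is the Poisson model used in the simulations of \citet{sp}. On graphs of bounded degree its optimal risk is of order $\min\{1,1/(n\varphi^2)\}$. On the ring, allowing for unknown overdispersion replaces $\varphi^2$ by $\varphi^4$.

\section{Discussion}\label{sec:discussion}

For the joint CAR model, the information that one map carries about the exposure effect is governed by $N_1$, $N_2$ and $J$. These can be computed before any outcome is collected. Their positivity decides identifiability, and their size decides estimability. On maps of bounded degree with many irregular locations, and for confounders with substantial spatial dependence, adjusting for the unmeasured confounder costs only a constant factor relative to the parametric rate.

Our results have limitations. The constants are not explicit, and we do not control them as the parameters approach the boundary of the admissible set, for instance as $\varphi_U\to1$. For the fully parametric model with equal noise variances and unbounded degrees, Theorems~\ref{thm:rate}(b) and~\ref{thm:robust} give lower and upper bounds that need not match, and we have not determined the exact rate. Theorem~\ref{thm:markov} concerns identifiability only. Its model has a number of parameters that grows with $n$, and we do not know when $f$ can be estimated from one realization. Finally, all of these results assume the cross-Markov property, whose plausibility has to be argued within each application.

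\appendix
\section*{Appendices}

\section{Matrix results supporting identifiability and the rate}\label{app:matrix}

The two lemmas below use \eqref{eq:scale}, the boundedness of the parameters, and the fact that $s$ and $1-|t|$ are bounded away from zero. They do not use the positivity of $F$. On a fixed graph they therefore apply to all admissible parameters, with constants depending on the graph and the parameters, as needed for Theorem~\ref{thm:id}. We use throughout that multiplication by $A_t^{\pm1}$ changes Frobenius norms by at most a constant factor, and that
\begin{equation}\label{eq:Kexp}
K=sI+stSA_t^{-1}.
\end{equation}
The symbol $\Delta$ denotes the value at $\theta$ minus the value at $\theta'$.

\begin{lemma}\label{lem:stable}
Let $\theta,\theta'\in\Theta$ with $t\neq0$, and put $\omega=\delta/(|t|\sqrt{N_1})$.
\begin{itemize}
\item[(i)] $|\Delta\gamma|\lesssim\omega$. There is a constant $\omega_0>0$ such that $|t'|\asymp|t|$ whenever $\omega\le\omega_0$.
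\item[(ii)] $|\Delta\beta|\lesssim\omega+\delta/\sqrt{J+t^4N_2}$.
\item[(iii)] $|\Delta\sigma^2|\lesssim\delta/\sqrt{\Gamma(t,t')}$.
\item[(iv)] $|\Delta\beta|\lesssim\omega+|\gamma||\Delta\sigma^2|$ and $\|\Delta\theta\|\lesssim\omega+|\Delta\sigma^2|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $S$ has zero diagonal, $\langle V,S\rangle=\langle K,S\rangle$ and $\langle B,S\rangle=\gamma\langle K,S\rangle$. By \eqref{eq:Kexp},
\[
|\langle K,S\rangle|=s|t|\,\tr(S^2A_t^{-1})\asymp|t|N_1,
\]
and likewise at $\theta'$. Now $|\langle\Delta K,S\rangle|=|\langle\Delta V,S\rangle|\le\delta\sqrt{N_1}=\omega|t|N_1$, which gives the claim about $t'$. The identity $\Delta\gamma\,\langle K,S\rangle=\langle\Delta B,S\rangle-\gamma'\langle\Delta K,S\rangle$ gives the claim about $\gamma$.

(ii) From \eqref{eq:FBV},
\[
\Delta B-\gamma'\Delta V=\Delta\beta\,I+\Delta\gamma\,K-\gamma'\Delta\sigma^2\Lambda .
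\]
By \eqref{eq:Kexp} and (i), $\|\Delta\gamma(K-sI)\|\lesssim\omega|t|\sqrt{N_1}=\delta$. Hence
\begin{equation}\label{eq:diag}
\|(\Delta\beta+s\Delta\gamma)I-\gamma'\Delta\sigma^2\Lambda\|\lesssim\delta .
\end{equation}
The distance from $I$ to the line spanned by $\Lambda$ equals $\|I\|/\|\Lambda\|$ times the distance from $\Lambda$ to the line spanned by $I$. By \eqref{eq:scale} it is $\asymp\sqrt J$, so $|\Delta\beta|\lesssim\omega+\delta/\sqrt J$. Next,
\[
A_t\,\Delta B\,A_{t'}=\Delta\beta\,A_tA_{t'}+\gamma sA_{t'}-\gamma's'A_t
\]
is $tt'\Delta\beta\,S^2$ plus a combination of $I$ and $S$. Thus $|tt'\Delta\beta|\sqrt{N_2}\lesssim\delta$. If $\omega\le\omega_0$ this gives $|\Delta\beta|\lesssim\delta/\sqrt{t^4N_2}$, and otherwise $|\Delta\beta|\lesssim1\lesssim\omega$. The better of the two bounds on $|\Delta\beta|$ gives (ii).

(iii) This is immediate from
\begin{equation}\label{eq:cross}
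A_t\,\Delta V\,A_{t'}=\Delta s\,I+(s\Delta t-t\Delta s)S+\Delta\sigma^2A_t\Lambda A_{t'} .
\end{equation}

(iv) Since $N_1\le n$, both $\delta/\sqrt n$ and $\delta/\sqrt{N_1}$ are at most $\omega$. From \eqref{eq:diag} we get $|\Delta\beta|\lesssim\omega+|\gamma'||\Delta\sigma^2|$, and $|\gamma'|\le|\gamma|+|\Delta\gamma|$ gives the first claim.

Put $\omega_1=\omega+|\Delta\sigma^2|$. The inner product of \eqref{eq:cross} with $I$ gives $|\Delta s|\lesssim\omega_1$. We have $\langle\Lambda,S\rangle=0$ and $\|A_t\Lambda A_{t'}-\Lambda\|\lesssim\sqrt{N_1}$, so the inner product with $S$ gives $|s\Delta t-t\Delta s|\lesssim\omega_1$. Hence $|\Delta t|\lesssim\omega_1$. Finally,
\[
\Delta F=\{\Delta a-\Delta(\gamma^2s)\}I-\Delta b\,S-S\,\Delta(\gamma^2stA_t^{-1}),
\]
where $|\Delta(\gamma^2s)|+\|\Delta(\gamma^2stA_t^{-1})\|_\op\lesssim\omega_1$ by the bounds already proved. Inner products with $I$ and $S$ give $|\Delta a|+|\Delta b|\lesssim\omega_1$.
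\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\theta\in\Theta$, and let $h>0$ be below a small constant. Only the lower bound in \eqref{eq:scale} is assumed.
\begin{itemize}
\item[(i)] There is a $\theta'$ with $\|\Delta\theta\|\lesssim h$, the same $t$ and $\sigma^2$, $|\Delta\beta|\asymp h$, and $\delta\lesssim h|t|\sqrt{N_1}$.
\item[(ii)] If $t\ne0$, there is a $\theta'$ with $\|\Delta\theta\|\lesssim h$, $t'=(1+h)t$, $|\Delta\beta|\asymp|\gamma|h$, and $\delta\lesssim h\sqrt{J+t^4N_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\gamma'=\gamma+h$, $\beta'=\beta-sh$ and $a'=a+s(\gamma'^2-\gamma^2)$, and leave the other coordinates unchanged. Then $V'=V$, $B'-B=h(K-sI)$ and $F'-F=-(\gamma'^2-\gamma^2)(K-sI)$. Now apply \eqref{eq:Kexp}.

(ii) Let $q(\lambda)=\lambda^2-c_1\lambda-c_0$ attain $N_2$. We may assume that its roots $\lambda_1,\lambda_2$ lie in $[-1,1]$. Indeed, moving a root to the nearest point of $[-1,1]$ does not increase $|q|$ anywhere on that interval. The same reasoning applies to $\tilde N_2$, since $\|D^{-1/2}q(S)\|^2$ is also a positively weighted sum of $q^2$ over the eigenvalues of $S$.

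Put $\pi(t)=1-c_1t-c_0t^2=(1-t\lambda_1)(1-t\lambda_2)$, so that $\pi(t)\asymp1$. Expanding shows that $\pi(t)I=\{(1-c_1t)I+tS\}A_t+t^2q(S)$, and therefore
\[
K=\frac{st}{\pi(t)}\big\{(t^{-1}-c_1)I+S+t\,q(S)A_t^{-1}\big\}.
\]
Let $t'=(1+h)t$ and $s'=s\pi(t')/\{(1+h)\pi(t)\}$. Then the factor $st/\pi(t)$ is unchanged and $|\Delta s|\lesssim h$. Using $t'A_t-tA_{t'}=(t'-t)I$, we get
\begin{equation}\label{eq:Kshift}
K'-K=-kI+\mathcal E,\qquad k=\frac{sh}{(1+h)\pi(t)}\asymp h,\qquad \mathcal E=\frac{sht^2}{\pi(t)}\,q(S)A_t^{-1}A_{t'}^{-1}.
\end{equation}
In particular $\|\mathcal E\|\lesssim ht^2\sqrt{N_2}$. With $\bar\Lambda=\tr\Lambda/n\ge\eta$, set
\[
\beta'=\beta+\gamma k,\qquad a'=a-\gamma^2k,\qquad \sigma'^2=\sigma^2+k/\bar\Lambda,\qquad \gamma'=\gamma,\qquad b'=b .
\]
Then $B'-B=\gamma\mathcal E$, $F'-F=-\gamma^2\mathcal E$ and $V'-V=\mathcal E+(k/\bar\Lambda)(\Lambda-\bar\Lambda I)$. Since $\|\Lambda-\bar\Lambda I\|^2=J$, the bound on $\delta$ follows.
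\end{proof}

\section{Likelihood bounds that are uniform in the graph}\label{app:lik}

Let $\vartheta$ range over a fixed compact set $\mathcal T\subset\mathbb R^\ell$, with $\ell\lesssim1$. Call a family $T_\vartheta$ of linear maps between Euclidean spaces \emph{regular} if it is smooth on a fixed bounded neighborhood $\mathcal O$ of $\mathcal T$, and if it and each of its derivatives are bounded there in operator norm, uniformly in the graph. Sums and products of regular families are regular, as are inverses that are uniformly bounded. Thus $A_t^{\pm1}$, $P_\theta^{\pm1}$ and $\Sigma_\theta^{\pm1}$ are regular. So are the maps that multiply a matrix by any of them, acting on matrices with the Frobenius norm. The next lemma is a standard use of the Sobolev inequality.

\begin{lemma}\label{lem:sup}
Let $\xi$ be a random vector with $\E\langle\xi,c\rangle^2\lesssim\|c\|^2$ for all fixed $c$. Let $T_\vartheta$ be regular, and let $\mathcal L$ be a subspace of dimension $\lesssim1$. There is a random variable $\Xi$ with $\E\Xi^2\lesssim1$ such that $|\langle\xi,T_\vartheta L\rangle|\le\Xi\|L\|$ for all $\vartheta\in\mathcal T$ and $L\in\mathcal L$.
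\end{lemma}

\begin{proof}
Let $L_j$ be an orthonormal basis of $\mathcal L$. By the Sobolev inequality,
\[
\sup_{\vartheta\in\mathcal T}\langle\xi,T_\vartheta L_j\rangle^2\lesssim\sum_{|\kappa|\le\ell}\int_{\mathcal O}\langle\xi,\partial^\kappa T_\vartheta L_j\rangle^2\,d\vartheta ,
\]
and the right side has expectation $\lesssim1$. Take $\Xi^2$ to be the sum over $j$ of the left sides.
\end{proof}

\begin{lemma}\label{lem:qmle}
Let $x$ have mean $\mu$ and covariance $M$, and suppose that
\begin{equation}\label{eq:quad}
\Var[(x-\mu)^\T A(x-\mu)]\lesssim\|A\|^2\quad\text{for all symmetric }A .
\end{equation}
Consider a set of candidates $(\mu',M')$ that contains $(\mu,M)$, in which $M'$ and $M'^{-1}$ are regular functions of a parameter $\vartheta'$. Put $\mathsf d^2=\|\mu'-\mu\|^2+\|M'-M\|^2$. Suppose that every candidate satisfies
\[
(\mu'-\mu,\,M'-M)=T_{\vartheta'}L\quad\text{for some }L\in\mathcal L\text{ with }\|L\|\lesssim\mathsf d,
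\]
where $T$ is a fixed regular family and $\mathcal L$ is a fixed subspace of dimension $\lesssim1$. Then a maximizer of the Gaussian likelihood over the candidates has $\E\,\mathsf d^2\lesssim1$.
\end{lemma}

\begin{proof}
Write $x_0=x-\mu$. The Gaussian log-likelihood at $(\mu',M')$ minus its value at $(\mu,M)$ equals
\[
-\mathrm{KL}+\langle x_0,M'^{-1}(\mu'-\mu)\rangle+\tfrac12\langle x_0x_0^\T-M,\ M^{-1}(M'-M)M'^{-1}\rangle ,
\]
where $\mathrm{KL}$ is the divergence between the two Gaussian laws. All eigenvalues of $M$ and $M'$ are $\asymp1$, so $\mathrm{KL}\gtrsim\mathsf d^2$. Apply Lemma~\ref{lem:sup} to $\xi=(x_0,\,x_0x_0^\T-M)$ and to the composition of $T_{\vartheta'}$ with the regular map $(c,A)\mapsto(M'^{-1}c,\tfrac12M^{-1}AM'^{-1})$. The two random terms then sum to $\lesssim\Xi\,\mathsf d$, for all candidates simultaneously. At a maximizer the displayed expression is non-negative, so $\mathsf d\lesssim\Xi$.
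\end{proof}

\section{Moments of the count model}\label{app:count}

We verify the hypotheses of Lemma~\ref{lem:qmle} for $x=(Z,Y)$ and $\vartheta=(\theta,\alpha_Z,\alpha_Y)$. The latent vector $w=(Z,\,o+Y^*)$ is Gaussian, with a mean $m$ whose entries are bounded and with covariance $\Omega=(I_2\otimes D^{-1/2})\Sigma_\theta(I_2\otimes D^{-1/2})$, whose eigenvalues are $\asymp1$. Index the exposure and outcome blocks by $1$ and $2$. With $\circ$ the entrywise product, put $\mathsf e(A)=\sum_{k\ge1}A^{\circ k}/k!$ and $\mathcal D=\diag(\mu_2)$. The mean and covariance of $x$ are
\begin{equation}\label{eq:poisson}
\begin{gathered}
\mu_1=m_1,\qquad \mu_{2,i}=\exp(m_{2,i}+\Omega_{22,ii}/2),\\
M_{11}=\Omega_{11},\qquad M_{21}=\mathcal D\,\Omega_{21},\qquad M_{22}=\mathcal D+\mathcal D\,\mathsf e(\Omega_{22})\,\mathcal D .
\end{gathered}
\end{equation}

\paragraph{Regularity.}
The families $\mathcal D^{\pm1}$ are regular. By Schur's inequality $\|A\circ A'\|_\op\le\|A\|_\op\|A'\|_\op$, so are $\mathsf e(\Omega_{22})$ and $M$. We have $M=\Var[\E(x\mid w)]+\diag(0,\mathcal D)$, so the Schur complement of $M_{11}=\Omega_{11}$ in $M$ dominates $\mathcal D$. Hence $M^{-1}$ is bounded, and regular.

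\paragraph{Factorization.}
Differentiate the map $(m,\Omega)\mapsto(\mu,M)$ in a direction $(\dot m,\dot\Omega)$. We get $\dot\mu_1=\dot m_1$ and $\dot\mu_{2,i}=\mu_{2,i}(\dot m_{2,i}+\dot\Omega_{22,ii}/2)$. Each block of $\dot M$ is a sum of terms in which $\diag(\dot\mu_2)$, a block of $\dot\Omega$, or $\mathsf e(\Omega_{22})\circ\dot\Omega_{22}$ is multiplied on either side by regular matrices. These are regular linear maps of $(\dot m,\dot\Omega)$. Integrating along the segment from $(m,\Omega)$ to $(m',\Omega')$ expresses $(\mu'-\mu,M'-M)$ as a regular linear map applied to $(m'-m,\Omega'-\Omega)$. It is therefore a regular linear map applied to $(m'-m,L)$, with $L$ as in \eqref{eq:factor}. This pair lies in a fixed space of dimension at most $2p+52$.

Conversely, \eqref{eq:poisson} is inverted by
\[
\Omega_{21}=\mathcal D^{-1}M_{21},\qquad \mathsf e(\Omega_{22})=\mathcal D^{-1}(M_{22}-\mathcal D)\mathcal D^{-1},\qquad m_{2,i}=\log\mu_{2,i}-\Omega_{22,ii}/2 .
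\]
All factors are bounded in operator norm, and the logarithm is Lipschitz on the range of the entries $\exp(\Omega_{22,ij})$ and $\mu_{2,i}$. Hence
\begin{equation}\label{eq:inverse}
\|m'-m\|+\|\Omega'-\Omega\|\lesssim\mathsf d ,
\end{equation}
which gives the required bound on $\|(m'-m,L)\|$.

\paragraph{Quadratic forms.}
Write $x-\mu=g+\zeta$, where $g=\E[x\mid w]-\mu$. Each $g_i$ is a function of $w_i$ alone, with derivative $\partial g_i$ equal to $1$ or $e^{w_i}$. Given $w$, the $\zeta_i$ are independent and centered. All of these variables have bounded moments of each order.

We use the Gaussian Poincar\'e inequality, $\Var[\psi(w)]\le\|\Omega\|_\op\E\|\nabla\psi\|^2$. For $\psi=c^\T g$ it gives $\E\psi^2\lesssim\|c\|^2$. Applied to $\psi^2$, together with the Cauchy--Schwarz inequality, it gives
\[
\E\psi^4\lesssim(\E\psi^4)^{1/2}\|c\|^2+\|c\|^4 ,
\]
so $\E\psi^4\lesssim\|c\|^4$. For symmetric $A$ with rows $A_i$, it follows that
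\[
\Var[g^\T Ag]\lesssim\sum_i\E[(\partial g_i)^2(A_ig)^2]\lesssim\|A\|^2,\qquad
\E(\zeta^\T Ag)^2=\sum_i\E[\zeta_i^2(A_ig)^2]\lesssim\|A\|^2 .
\]
Conditional independence gives $\E\,\Var[\zeta^\T A\zeta\mid w]\lesssim\|A\|^2$. Finally, $\E[\zeta^\T A\zeta\mid w]$ is the sum of $A_{ii}e^{w_i}$ over the outcome coordinates, and its variance is $\lesssim\|A\|^2$ by the Poincar\'e inequality. This proves \eqref{eq:quad}.

Lemma~\ref{lem:qmle} and \eqref{eq:inverse} now give $\E\|\Sigma_{\hat\theta}-\Sigma_\theta\|^2\lesssim1$, and hence \eqref{eq:delta}.

\end{document}
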